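\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\medskip\par\noindent{\bf Proof:}\ }{\mbox{\,$\blacksquare$}\par\medskip}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\nv}{\mathbf{n}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\qv}{\mathbf{q}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\Bm}{\mathbf{B}}
\newcommand{\Fm}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Km}{\mathbf{K}}
\newcommand{\Lm}{\mathbf{L}}
\newcommand{\Qm}{\mathbf{Q}}
\newcommand{\Sm}{\mathbf{S}}

\begin{document}

\title{A Short Proof of the Secrecy Capacity of the\\ 2-2-1 Gaussian MIMO Wire-tap Channel}
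\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Shafiee, Liu and Ulukus that Gaussian beam-forming, without pre-processing, achieves the secrecy capacity of the non-degraded 2-2-1 Gaussian MIMO wire-tap channel. The receiver's observation can be simulated from the eavesdropper's observation and one extra antenna. After a multiple of the eavesdropper's signal is subtracted from that antenna, the scalar maximum entropy bound gives exactly the beam-forming rate. The proof involves no optimization over input covariances or noise correlations.
\end{abstract}

\section{Introduction}

The secrecy capacity of a wire-tap channel is the largest rate at which a message can reach its receiver while remaining hidden from an eavesdropper. Wyner \cite{Wyner} determined it for degraded channels, and Leung-Yan-Cheong and Hellman \cite{LH} for the scalar Gaussian channel. Csisz\'ar and K\"orner \cite{CK} removed the degradedness assumption, at the price of an auxiliary random variable that describes pre-processing at the transmitter. Multiple-input multiple-output (MIMO) channels are usually not degraded, and the difficulty is to show that neither pre-processing nor a non-Gaussian input helps.

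Khisti and Wornell \cite{KW1} did this for a receiver with one antenna. Shafiee, Liu and Ulukus \cite{SLU} did it for the 2-2-1 channel, where the numbers count the antennas of the transmitter, the receiver and the eavesdropper. Both papers reveal the eavesdropper's signal to the receiver and then tune the correlation between their noises. In \cite{SLU}, the correlation is found by an optimization and shown to be admissible. The Karush--Kuhn--Tucker (KKT) conditions then show that the resulting log-determinant bound has a unit-rank maximizer, and a second eigenvalue problem matches the bound to the achievable rate.

The theorem of \cite{SLU} can now also be obtained by combining the capacity formula for any number of antennas with a result on the rank of the optimal covariance \cite{LP,FS}. References \cite{KW2,OH} prove that formula by a minimax analysis of the noise correlation. Liu and Shamai \cite{LS} give a shorter proof by channel enhancement \cite{WSS}. They use KKT multipliers to improve the receiver until the channel is degraded, apply an extremal entropy inequality, and reach general channel matrices by a limit. Bustin, Liu, Poor and Shamai \cite{BLPS} build the enhanced channel explicitly from generalized eigenvectors. They obtain a closed form under a covariance constraint from the vector relation between mutual information and minimum mean-square error (I-MMSE); see also \cite{LLPS}. Reference \cite{KKK} rederives this closed form by linear algebra and calculus, taking the capacity formula as given. Reference \cite{GP} treats a more general model by factorizing concave envelopes.

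In this paper, we prove the theorem of \cite{SLU} directly. We replace the receiver by one that observes the eavesdropper's signal $z$ and a single extra antenna $t$ with \emph{independent} noise. The secrecy rate is then at most the information that $t$ adds to $z$. We point the antenna so that, for a suitable number $c$, the difference $t-cz$ depends on the input only through its component in the beam-forming direction. One second-moment calculation then completes the converse. We need no KKT conditions, rank lemma, minimax theorem, I-MMSE relation or approximation of the channel, and no capacity theorem for degraded channels. The converse uses only the spectral theorem, Fano's inequality, data processing, and the basic properties of differential entropy \cite{CT}.

Two of the ideas come from earlier work. The pair $(z,t)$ is a realization of the enhanced receiver of \cite{BLPS} for the covariance constraint $P\Id$, and that paper is the closest to ours. Bounding a conditional entropy by subtracting a linear function of the eavesdropper's signal is a step used in \cite{KW1,SLU}. Our contribution is to write the enhanced receiver in a form for which this step alone gives the capacity. The capacity results themselves are not new.

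Vectors and matrices are real and are set in bold type. We write $\|\cdot\|$ for the Euclidean norm, $|\cdot|$ for the determinant of a matrix, and $\preceq$ for the positive semi-definite order. A superscript $n$ denotes a block of $n$ channel uses. Logarithms are to base 2.

\section{System Model}

For an input $\xv\in\mathbb{R}^2$, the receiver and the eavesdropper observe
\begin{align}
\yv=\Hm\xv+\nv_y, \qquad z=\gv^T\xv+n_z ,
\end{align}
where $\Hm$ is $2\times2$. All noise components are standard Gaussian, and are independent of one another, across time, and of the message and the input. A code maps a uniform message $W\in\{1,\dots,M\}$, possibly at random, to a block $\xv^n$ with
\begin{align}
\frac1n\sum_{i=1}^n E\|\xv_i\|^2\le P , \label{power}
\end{align}
where $P>0$. A rate $R$ is achievable if there are codes with $\liminf\frac1n\log M\ge R$ whose error probability $\epsilon_n$ and leakage $\frac1n I(W;z^n)$ tend to zero. The secrecy capacity $C(P)$ is the supremum of the achievable rates.

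Define the positive definite matrices
\begin{align}
\Am=\Id+P\Hm^T\Hm, \qquad \Bm=\Id+P\gv\gv^T .
\end{align}
Let $\lambda_1\ge\lambda_2$ be the eigenvalues of $\Bm^{-1/2}\Am\Bm^{-1/2}$, with orthonormal eigenvectors $\wv_1,\wv_2$, and put $\qv_j=\Bm^{-1/2}\wv_j$. Thus $\qv_j^T\Bm\qv_j=1$ and $\qv_j^T\Am\qv_j=\lambda_j$.

\begin{theorem}[Shafiee, Liu and Ulukus \cite{SLU}]\label{main}
Suppose that $\Hm$ is invertible with $\|\Hm^{-T}\gv\|\ge1$, or that $\Hm$ is singular. Then
\begin{align}
C(P)=\frac12\log\lambda_1 .
\end{align}
The capacity is achieved, without pre-processing, by Gaussian beam-forming along $\qv=\qv_1/\|\qv_1\|$.
\end{theorem}

The case proved in \cite{SLU} is $\|\Hm^{-T}\gv\|>1$. The boundary case and the singular case, which is due to \cite{KW1}, follow here from the same argument. The remaining channels, with $\|\Hm^{-T}\gv\|<1$, are degraded and are set aside in \cite{SLU}. The Appendix covers them, and is not needed for Theorem~\ref{main}.

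\section{An Achievable Scheme}

As in \cite{SLU}, we use the direct part of the wire-tap coding theorem \cite{CK} (see \cite{LH,KKK} for Gaussian channels). It states that if $\xv\sim\mathcal{N}(\mathbf{0},\Sm)$ with $\tr(\Sm)\le P$, then every non-negative rate below $I(\xv;\yv)-I(\xv;z)$ is achievable by Gaussian signalling without pre-processing. The choice $\Sm=P\qv\qv^T$ gives
\begin{align}
C(P)\ge\frac12\log\frac{1+P\|\Hm\qv\|^2}{1+P(\gv^T\qv)^2}
=\frac12\log\frac{\qv^T\Am\qv}{\qv^T\Bm\qv}=\frac12\log\lambda_1 . \label{lower}
\end{align}
We do not have to compare this choice with other covariances, since the converse will do that.

\section{A Tight Upper Bound}\label{sec:upper}

We first recall the standard way to compare two Gaussian channels.

\begin{lemma}\label{simulate}
Suppose that $\|\Hm\xv\|\le\|\Fm\xv\|$ for all $\xv$. Let $\rv=\Fm\xv+\nv$ be a memoryless channel with standard Gaussian noise independent of $(W,\xv^n)$. Then $I(W;\yv^n)\le I(W;\rv^n)$.
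\end{lemma}

\begin{proof}
The map $\Fm\xv\mapsto\Hm\xv$ is a well-defined linear contraction on the range of $\Fm$. Extending it by zero on the orthogonal complement gives $\Hm=\Km\Fm$ with $\Km\Km^T\preceq\Id$. Add independent $\mathcal{N}(\mathbf{0},\Id-\Km\Km^T)$ noise to each $\Km\rv_i$. Given $(W,\xv^n)$, the resulting block has the same law as $\yv^n$, so the claim follows by data processing.
\end{proof}

The upper bound holds at every block length and for every encoder.

\begin{theorem}\label{upper}
Under the hypothesis of Theorem~\ref{main}, every pair $(W,\xv^n)$ that satisfies \eqref{power} has
\begin{align}
I(W;\yv^n)-I(W;z^n)\le\frac n2\log\lambda_1 .
\end{align}
\end{theorem}

\begin{proof}
\emph{Step 1: one extra antenna suffices.} Expanding $\Bm^{1/2}\xv$ in the basis $\wv_1,\wv_2$ gives, for every $\xv$,
\begin{align}
P\left(\|\Hm\xv\|^2-(\gv^T\xv)^2\right)=\xv^T(\Am-\Bm)\xv
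=\sum_{j=1}^2(\lambda_j-1)(\qv_j^T\Bm\xv)^2 . \label{diag}
\end{align}
The left side is non-negative at a non-zero $\xv$ orthogonal to $\gv$, so $\lambda_1\ge1$. It is also non-positive at some non-zero $\xv$, so $\lambda_2\le1$. Indeed, if $\Hm$ is singular, take $\xv$ in its kernel. Otherwise take $\xv=(\Hm^T\Hm)^{-1}\gv$, where the left side equals $P(\rho^2-\rho^4)$ with $\rho=\|\Hm^{-T}\gv\|\ge1$.

Define the extra antenna by
\begin{align}
t=\pv^T\Bm\xv+n_t, \qquad \pv=\sqrt{\frac{\lambda_1-1}{P}}\;\qv_1 ,
\end{align}
where $n_t$ is fresh standard Gaussian noise at each channel use. Dropping the term $j=2$ in \eqref{diag} gives
\begin{align}
\|\Hm\xv\|^2\le(\gv^T\xv)^2+(\pv^T\Bm\xv)^2 .
\end{align}
Hence Lemma~\ref{simulate} applies with $\rv=(z,t)^T$, and
\begin{align}
I(W;\yv^n)-I(W;z^n)\le I(W;z^n,t^n)-I(W;z^n)=I(W;t^n|z^n). \label{adv}
\end{align}

\emph{Step 2: the extra antenna adds at most $\frac12\log\lambda_1$ bits per use.} Let $c=P\,\gv^T\pv$, so that $\Bm\pv=\pv+c\gv$. Then
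\begin{align}
s=t-cz=\pv^T\xv+n_t-c\,n_z
\end{align}
is a sum of three independent terms. By the Cauchy--Schwarz inequality and \eqref{power},
\begin{align}
\frac1n\sum_{i=1}^nE[s_i^2]\le P\|\pv\|^2+1+c^2=1+P\,\pv^T\Bm\pv=\lambda_1 . \label{moment}
\end{align}
Conditioning does not increase entropy, and white Gaussian noise has the largest entropy for a given average power. Therefore
\begin{align}
\frac n2\log(2\pi e)=h(t^n|z^n,W,\xv^n)&\le h(t^n|z^n,W)\le h(t^n|z^n) \nonumber\\
&=h(s^n|z^n)\le h(s^n)\le\frac n2\log(2\pi e\lambda_1). \label{chain}
\end{align}
All these entropies are thus finite, and
\begin{align}
I(W;t^n|z^n)=h(t^n|z^n)-h(t^n|z^n,W)\le\frac n2\log\lambda_1 .
\end{align}
Together with \eqref{adv}, this proves the theorem.
\end{proof}

For any code, Fano's inequality and Theorem~\ref{upper} give
\begin{align}
(1-\epsilon_n)\log M\le 1+I(W;\yv^n)\le 1+I(W;z^n)+\frac n2\log\lambda_1 . \label{fano}
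\end{align}
Dividing by $n$ and letting $n\to\infty$ yields $C(P)\le\frac12\log\lambda_1$. With \eqref{lower}, this completes the proof of Theorem~\ref{main}.

Reference \cite{SLU} also shows that an optimal Gaussian input must have unit rank. This is the equality case of our bound. When $\Hm$ is invertible, the left side of \eqref{diag} is positive at a non-zero $\xv$ orthogonal to $\gv$, so $\lambda_1>1$ and $\pv\ne\mathbf{0}$. The proof of Theorem~\ref{upper} does not require $W$ to be discrete, so take $n=1$ and $W=\xv\sim\mathcal{N}(\mathbf{0},\Sm)$. To attain $\frac12\log\lambda_1$ we need equality in \eqref{moment}, that is, $\qv^T\Sm\qv=P$. Since $\Sm\succeq\mathbf{0}$ and $\tr(\Sm)\le P$, this forces $\Sm=P\qv\qv^T$.

\section{Conclusions}

The converse for the 2-2-1 channel rests on two facts. First, the form $\|\Hm\xv\|^2-(\gv^T\xv)^2$ has at most one positive square, so one extra antenna accounts for the receiver's whole advantage. Second, for the antenna given by the top generalized eigenvector, subtracting a multiple of the eavesdropper's signal leaves a signal of power at most $\lambda_1$. Gaussian optimality, the optimality of beam-forming, and the fact that pre-processing is unnecessary all follow from this one bound.

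The authors of \cite{SLU} noted that their derivation depends on the optimal covariance having unit rank. The present argument extends to any number of antennas by using one extra antenna for each positive square, as the Appendix shows.

\section{Appendix}

Let $\yv=\Hm\xv+\nv_y$ and $\zv=\Gm\xv+\nv_z$, with arbitrary dimensions, standard Gaussian noises and the constraint \eqref{power}. We recover the formula of \cite{KW2,OH,LS},
\begin{align}
C(P)=\max_{\Sm\succeq\mathbf{0},\ \tr(\Sm)\le P}f(\Sm),\qquad
f(\Sm)=\frac12\log\frac{|\Id+\Hm\Sm\Hm^T|}{|\Id+\Gm\Sm\Gm^T|}, \label{general}
\end{align}
which includes the degraded 2-2-1 channels. The direct coding theorem quoted above holds in all dimensions and gives the lower bound. By Fano's inequality, as in \eqref{fano}, it suffices to find for each code a feasible $\Sm$ with $I(W;\yv^n)-I(W;\zv^n)\le nf(\Sm)$.

If the input is almost surely zero, take $\Sm=\mathbf{0}$. Otherwise write $\frac1n\sum_iE[\xv_i\xv_i^T]=\Lm\Lm^T$ with $\Lm$ of full column rank. Each $\xv_i$ lies in the range of $\Lm$ almost surely, so $\xv_i=\Lm\tilde\xv_i$ with $\frac1n\sum_iE[\tilde\xv_i\tilde\xv_i^T]=\Id$. Put $\tilde\Hm=\Hm\Lm$ and $\tilde\Gm=\Gm\Lm$, and now let
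\begin{align}
\Am=\Id+\tilde\Hm^T\tilde\Hm,\qquad \Bm=\Id+\tilde\Gm^T\tilde\Gm .
\end{align}
Define $\lambda_j$ and $\qv_j$ from these matrices as before, and let $\lambda_1,\dots,\lambda_k$ be the eigenvalues greater than $1$. For $j\le k$, put $\pv_j=\sqrt{\lambda_j-1}\,\qv_j$ and $t_j=\pv_j^T\Bm\tilde\xv+n_j$, with fresh standard Gaussian noises $n_j$. The expansion used in \eqref{diag} gives
\begin{align}
\|\tilde\Hm\tilde\xv\|^2\le\|\tilde\Gm\tilde\xv\|^2+\sum_{j=1}^k(\pv_j^T\Bm\tilde\xv)^2 .
\end{align}
So Lemma~\ref{simulate}, whose proof works in any dimension, applies with $\rv=(\zv,t_1,\dots,t_k)$. The difference
\begin{align}
s_j=t_j-(\tilde\Gm\pv_j)^T\zv=\pv_j^T\tilde\xv+n_j-(\tilde\Gm\pv_j)^T\nv_z
\end{align}
has average power $\|\pv_j\|^2+1+\|\tilde\Gm\pv_j\|^2=1+\pv_j^T\Bm\pv_j=\lambda_j$. Arguing as in \eqref{adv} and \eqref{chain}, and using the subadditivity of entropy, we get
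\begin{align}
I(W;\yv^n)-I(W;\zv^n)&\le I(W;t_1^n,\dots,t_k^n|\zv^n) \nonumber\\
&\le\sum_{j=1}^k\left(h(s_j^n)-\frac n2\log(2\pi e)\right)\le\frac n2\sum_{j=1}^k\log\lambda_j . \label{genbound}
\end{align}

If $k=0$, take $\Sm=\mathbf{0}$. Otherwise let $\Qm=[\qv_1\ \cdots\ \qv_k]$ and take the covariance of \cite{BLPS},
\begin{align}
\Sm=\Lm\Qm(\Qm^T\Qm)^{-1}\Qm^T\Lm^T .
\end{align}
Since $\Qm(\Qm^T\Qm)^{-1}\Qm^T$ is an orthogonal projection, $\tr(\Sm)\le\tr(\Lm\Lm^T)\le P$. The identity $|\Id+\mathbf{X}\mathbf{Y}|=|\Id+\mathbf{Y}\mathbf{X}|$ gives
\begin{align}
|\Id+\Hm\Sm\Hm^T|=\frac{|\Qm^T\Am\Qm|}{|\Qm^T\Qm|},\qquad
|\Id+\Gm\Sm\Gm^T|=\frac{|\Qm^T\Bm\Qm|}{|\Qm^T\Qm|}.
\end{align}
Here $\Qm^T\Am\Qm=\mathrm{diag}(\lambda_1,\dots,\lambda_k)$ and $\Qm^T\Bm\Qm=\Id$. The right side of \eqref{genbound} therefore equals $nf(\Sm)$, which proves \eqref{general}.

\end{document}
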